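\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cD}{\mathcal D}
\newcommand{\DL}{\mathcal D^{\mathcal L}}
\DeclareMathOperator{\vol}{vol}

\title{Expansion in Distance Matrices from Two Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrne, Johnston, Schildkraut and Tait proved that the normalized distance Laplacian of a connected graph, or of a finite metric space, has spectral gap at least $(9-4\sqrt2)/7\approx0.478$. We obtain the larger constant $1/2$ in a few lines, by comparing two rows of the eigenvalue equation. We also give short proofs of their sharp bound on the Cheeger constant, with all cases of equality, and of their bounds for abelian Cayley graphs, one of which we improve.
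\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $n\ge2$ vertices with shortest-path metric $d$. Its \emph{distance matrix} $\cD=(d(u,v))_{u,v}$ has been a standard object of spectral graph theory since the work of Graham and Pollak \cite{GP} and Graham and Lov\'asz \cite{GL}; see the survey \cite{AH}. The triangle inequality forces a regularity on $\cD$ that adjacency matrices lack. For instance, Steinerberger \cite{St} showed that the Perron vector of $\cD$ is never far from constant, and Byrne, Johnston, Schildkraut and Tait \cite{BJST} showed that the complete graph with edge weights $d(u,v)$ is always an expander. This paper gives simpler proofs of the results of \cite{BJST}, which we state after fixing terminology.

The \emph{transmission} of a vertex $u$ is $t(u)=\sum_v d(u,v)$, and $T$ is the diagonal matrix of transmissions. The \emph{normalized distance Laplacian}, introduced by Reinhart \cite{Re}, is
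\[\DL=I-T^{-1/2}\cD T^{-1/2}.\]
As for any connected weighted graph \cite{Ch}, its eigenvalues are $0=\partial_1<\partial_2\le\dots\le\partial_n$, and $T^{1/2}\mathbf 1$ spans its kernel. The number $\partial_2$ is the \emph{spectral gap}. For a nonempty proper subset $S$ of $V(G)$, put $\vol S=\sum_{u\in S}t(u)$ and
\[h(S)=\frac{\sum_{u\in S,\,v\in\overline S}d(u,v)}{\min\{\vol S,\vol\overline S\}}.\]
The least value of $h(S)$ is the \emph{Cheeger constant} $h_G$. The first result of \cite{BJST} determines how small it can be.

\begin{theorem}[{\cite[Theorem 1.1]{BJST}}]\label{thm:cheeger}
Let $G$ be a connected graph on $n\ge2$ vertices.
\begin{enumerate}[(i)]
\item For even $n$ we have $h_G\ge\frac n{3n-4}$, and $K_{n/2,n/2}$ is the only graph attaining this bound.
\item For odd $n$ we have $h_G\ge\frac{n+1}{3n-5}$. The graphs attaining this bound are exactly those formed by adding at most $n-1$ edges to the larger part of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, together with three further graphs when $n=5$.
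\end{enumerate}
\end{theorem}

We prove the inequalities by the same averaging as in \cite{BJST}. Most of the work there goes into the cases of equality, and we replace its main case analysis \cite[Lemma 3.2]{BJST} with a single identity.

Our main concern is the spectral theorem \cite[Theorem 1.2]{BJST}, which states that $\partial_2\ge(9-4\sqrt2)/7$. We prove it with a better constant.

\begin{theorem}\label{thm:gap}
Every connected graph on at least two vertices satisfies
\[\partial_2\ge\frac12>\frac{9-4\sqrt2}{7}.\]
\end{theorem}

Two proofs of the bound $(9-4\sqrt2)/7$ precede ours. Both use the Courant--Fischer theorem to pass to a quadratic form on $\mathbf 1^\perp$, and both bound that form using a weighted sum of triangle inequalities over triples of vertices. In \cite{BJST} the weights come from a specially designed quartic polynomial. Kumar and Patra \cite{KP} split a vector into its positive and negative parts, and decompose the form into a Laplacian term and two such weighted sums. They reach the stronger bound $\partial_2\ge\frac23+\frac4{3\max_u t(u)}$, which confirms the conjecture of \cite{BJST} that $\partial_2\ge2/3$.

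Our proof needs no variational principle, quadratic form or system of weights. We take an eigenvector, a vertex $u$ where it is largest, and the nearest vertex $w$ where it is not positive. Subtracting row $w$ of the eigenvalue equation from row $u$ gives $1-\partial_2\le\partial_2$.

Comparing rows gives more when the graph has some regularity. By \cite[Theorem 1.4]{BJST}, Cayley graphs on abelian groups have $\partial_2\ge2/3$, and $\partial_2>0.718$ if the order is odd. We recover the first bound, which is now also a case of \cite{KP}, and improve the second.

\begin{theorem}\label{thm:cayley}
Let $G$ be a connected graph on at least two vertices.
\begin{enumerate}[(i)]
\item If all transmissions are equal, as they are in a Cayley graph, then $\partial_2\ge2/3$.
\item If $G$ is a Cayley graph on an abelian group of odd order, then $\partial_2>8/11>0.727$.
\end{enumerate}
\end{theorem}

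Section \ref{sec:prelim} records the eigenvalue equation and the estimate used to compare its rows. Theorem \ref{thm:cheeger} is proved in Section \ref{sec:cheeger}. Theorems \ref{thm:gap} and \ref{thm:cayley} are proved in Section \ref{sec:gap}, which does not depend on Section \ref{sec:cheeger}.

\section{Notation and preliminaries}\label{sec:prelim}

Sums with no stated range run over $V(G)$. We write $\|y\|_1=\sum_v|y_v|$ and $D(A,B)=\sum_{u\in A,\,v\in B}d(u,v)$, and $e(A)$ is the number of edges inside $A$.

Let $x$ be a real eigenvector of $\DL$ for $\partial_2$. It is orthogonal to $T^{1/2}\mathbf 1$, so the nonzero vector $y=T^{-1/2}x$ satisfies
\begin{equation}\label{eq:eigen}
\cD y=(1-\partial_2)Ty\qquad\text{and}\qquad\sum_v t(v)y_v=0.
\end{equation}
In particular, $y$ has both positive and negative entries. If $y$ is scaled so that $y_u=1$, then row $u$ of the eigenvalue equation can be written as
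\begin{equation}\label{eq:row}
\sum_v d(u,v)(1-y_v)=\partial_2\,t(u).
\end{equation}
Finally, the triangle inequality $|d(u,v)-d(w,v)|\le d(u,w)$ shows that, for any real vector $y$ and any vertices $u,w$,
\begin{equation}\label{eq:lip}
\big|(\cD y)_u-(\cD y)_w\big|\le d(u,w)\,\|y\|_1.
\end{equation}

\section{The Cheeger constant}\label{sec:cheeger}

Put $m=\lfloor n/2\rfloor$. For either parity of $n$, the bound in Theorem \ref{thm:cheeger} equals $\frac{n-m}{n+m-2}$. Since $h(S)=h(\overline S)$, only sets of size at most $m$ need be considered.

\begin{lemma}\label{lem:cut}
If $1\le|S|\le m$, then $h(S)\ge\frac{n-m}{n+m-2}$. Equality holds exactly when
\begin{enumerate}[(a)]
\item $D(S,S)\le D(\overline S,\overline S)$,
\item $d(u,v)=d(u,w)+d(w,v)$ for all distinct $u,v\in S$ and all $w\in\overline S$, and
\item $|S|=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|S|$. As in \cite[Lemma 3.1]{BJST}, sum the inequality $d(u,v)\le d(u,w)+d(w,v)$ over the triples in (b) to get $(n-s)D(S,S)\le2(s-1)D(S,\overline S)$. Since $\vol S=D(S,S)+D(S,\overline S)$, it follows that
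\[h(S)\ge\frac{D(S,\overline S)}{\vol S}\ge\frac{n-s}{n+s-2}\ge\frac{n-m}{n+m-2}.\]
These three inequalities are tight precisely under (a), (b) and (c), respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
It remains to find the graphs in which some set $S$ satisfies (a)--(c). If $n\le3$, any single vertex does so, and every connected graph is among those listed. Assume therefore that $m\ge2$.

First suppose that $S$ is an independent set of size $m$ which is completely joined to $\overline S$. Then (b) and (c) hold, and
\[D(\overline S,\overline S)-D(S,S)=2(n-m)(n-m-1)-2e(\overline S)-2m(m-1).\]
So (a) says that $e(\overline S)=0$ if $n$ is even, and that $e(\overline S)\le n-1$ if $n$ is odd. These are the two families in the theorem.

Now let $S$ be any set satisfying (a)--(c). By (b), it is independent. If $m\ge3$, then for each $u\in S$ we can pick two further vertices $v,v'\in S$, and (b) gives
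\[2d(u,w)=d(u,v)+d(u,v')-d(v,v')\qquad\text{for all }w\in\overline S.\]
Thus all vertices of $\overline S$ are equally far from $u$. One of them is a neighbor of $u$, so all of them are, and we are in the situation already treated.

If $m=2$, write $S=\{u,v\}$. When $d(u,v)=2$, condition (b) again joins $S$ completely to $\overline S$. When $d(u,v)=n-1$, the graph is a path with ends $u,v$; here (b) holds, and (a) fails for $n=4$ but holds for $n=5$. The only other possibility is that $n=5$ and there is a shortest path $uabv$. By (b) and symmetry, the fifth vertex $a'$ has $d(u,a')=1$ and $d(a',v)=2$. Its neighbors are then $u$, $b$ and possibly $a$. Both resulting graphs satisfy (b), and both satisfy (a) because $D(S,S)=6\le D(\overline S,\overline S)$. These two graphs and the path are the three further graphs for $n=5$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

In this section we prove Theorems \ref{thm:gap} and \ref{thm:cayley}. Both are trivial if $\partial_2\ge1$, so we assume throughout that $\partial_2<1$.

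\subsection{All graphs: proof of Theorem \ref{thm:gap}}\label{sec:main}

Examining the largest entry of an eigenvector is a classical device. A nearest vertex of opposite sign is used in \cite[Lemma 4.3(a)]{BJST}, in the special case of a $\pm1$-valued character of an abelian group. Together, these two choices handle every graph.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $y$ as in \eqref{eq:eigen}. Replacing $y$ by $-y$ if necessary, we may assume that $R=\{v:y_v\le0\}$ contains at least half of the vertices. Scale $y$ so that its largest entry is $y_u=1$. The positive entries then sum to at most $|R|$, and so
\begin{equation}\label{eq:half}
\|y\|_1\le\sum_{v\in R}(1-y_v).
\end{equation}
Let $w$ be a vertex of $R$ nearest to $u$. Then
\begin{align*}
(1-\partial_2)\,t(u)&\le(\cD y)_u-(\cD y)_w&&\text{by \eqref{eq:eigen}, as $y_w\le0$,}\\
&\le d(u,w)\,\|y\|_1&&\text{by \eqref{eq:lip},}\\
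&\le\sum_{v\in R}d(u,v)(1-y_v)&&\text{by \eqref{eq:half} and the choice of $w$,}\\
&\le\partial_2\,t(u)&&\text{by \eqref{eq:row}, as $y_v\le1$ for all $v$.}
\end{align*}
Hence $\partial_2\ge1/2$.
\end{proof}

\subsection{Constant transmission and Cayley graphs}

Suppose now that every vertex has transmission $t$. Then \eqref{eq:lip} bounds all distances from below at once: any real solution of $\cD y=(1-\partial_2)ty$ satisfies
\begin{equation}\label{eq:regular}
d(u,w)\,\|y\|_1\ge(1-\partial_2)\,t\,|y_u-y_w|\qquad\text{for all }u,w.
\end{equation}
We obtain both parts of Theorem \ref{thm:cayley} by inserting this into \eqref{eq:row}.

\begin{proof}[Proof of Theorem \ref{thm:cayley}(i)]
Take $y$ as in \eqref{eq:eigen}, with largest entry $y_u=1$. Since $\sum_vy_v=0$, we have $\sum_v(1-y_v)^2=\sum_v(1+y_v^2)\ge2\|y\|_1$. So \eqref{eq:row} and \eqref{eq:regular} give
\[\partial_2\ge(1-\partial_2)\frac{\sum_v(1-y_v)^2}{\|y\|_1}\ge2(1-\partial_2).\qedhere\]
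\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley}(ii)]
Let $\Gamma$ be the group, written additively. Since $d(u,v)=d(0,v-u)$, the characters of $\Gamma$ form an eigenbasis of $\cD$. Thus $\partial_2$ belongs to a nontrivial character $v\mapsto e^{i\theta_v}$, whose order $k\ge3$ is odd. As $\cD$ is real, the vectors $(\cos\theta_v)_v$ and $(\sin\theta_v)_v$ both solve $\cD y=(1-\partial_2)ty$.

Apply \eqref{eq:row} to the first vector at $u=0$, and reindex by the bijection $v=2w$. Apply \eqref{eq:regular} to the second vector at the vertices $w$ and $-w$. This yields
\[\partial_2\,t=2\sum_wd(0,2w)\sin^2\theta_w\qquad\text{and}\qquad d(0,2w)\sum_v|\sin\theta_v|\ge2(1-\partial_2)\,t\,|\sin\theta_w|.\]
Because $k$ is odd, the angles $\theta_w$ are equidistributed modulo $\pi$ over the values $\pi j/k$ with $0\le j<k$. Put $\alpha=\pi/(2k)$. Summing a geometric series gives $\sum_{j=0}^{k-1}\sin(r\pi j/k)=\cot r\alpha$ for odd $r$. Using $4\sin^3\varphi=3\sin\varphi-\sin3\varphi$, we conclude that
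\[\frac{\partial_2}{1-\partial_2}\ge\frac{4\sum_w|\sin\theta_w|^3}{\sum_w|\sin\theta_w|}=\frac{3\cot\alpha-\cot3\alpha}{\cot\alpha}=\frac8{3-\tan^2\alpha}>\frac83.\]
Therefore $\partial_2>8/11$.
\end{proof}

\section{Concluding Remarks}

The best constant in Theorem \ref{thm:gap} is $2/3$ by \cite{KP}, and we do not know whether a single pair of rows can reach it. It can be reached by averaging \eqref{eq:lip} over pairs of rows, which amounts to a condensed form of the argument of Kumar and Patra. Indeed, let $y\perp\mathbf 1$ have $\|y\|_1=2$, so that its positive entries sum to $1$ and its negative entries to $-1$. Then
\begin{align*}
y^\intercal\cD y&=\sum_{y_u>0>y_w}y_u|y_w|\big((\cD y)_u-(\cD y)_w\big)\le\sum_{y_u>0>y_w}2y_u|y_w|\,d(u,w)\\
&\le\frac12\sum_{\{u,w\}}d(u,w)(y_u-y_w)^2=\frac12\,y^\intercal(T-\cD)y.
\end{align*}
So $y^\intercal(T-\cD)y\ge\frac23y^\intercal Ty$ on a hyperplane, and the Courant--Fischer theorem gives $\partial_2\ge2/3$. It would also be interesting to find the best constant in Theorem \ref{thm:cayley}(ii). It lies between $8/11$ and $3/4$, since $K_{r,r,r}$ is a Cayley graph on $\mathbb Z/3r\mathbb Z$ with $\partial_2=3r/(4r-2)$.

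Lastly, the definitions of $t$, $\DL$ and $\partial_2$ make sense for any finite metric space. Sections \ref{sec:prelim} and \ref{sec:gap} use only that $d$ is a metric, together with translation invariance in the case of a group. They therefore also prove the following, which contains \cite[Theorems 5.1 and 5.2]{BJST}.

\begin{theorem}
Every finite metric space with at least two points has $\partial_2\ge1/2$. If all transmissions are equal, then $\partial_2\ge2/3$. If the space is an abelian group of odd order with a translation-invariant metric, then $\partial_2>8/11$.
\end{theorem}

\end{document}
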